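\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\en}{{\mathsf e}}
\newcommand{\dist}{\mathbf{dist}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Finite rigidity and Lipschitz stability\\ for the sub-Riemannian spectral distance}
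\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the spectral embedding of a compact sub-Riemannian manifold $M$ with a smooth measure, without assuming equiregularity or constant rank. We prove that the image of finitely many coordinates of this embedding determines $M$ exactly among all such manifolds of the same dimension. We also prove a Lipschitz estimate. If the corresponding image of another manifold lies within $\ve$ of that of $M$, then the low eigenvalues of the two manifolds agree up to $O(\ve)$, and so do their measures, cometrics and heat semigroups in a weak sense. No bound on the geometry or the dimension of the second manifold is needed. These results strengthen the non-degeneracy theorems of B\'erard-Besson-Gallot and Inahama.
\end{abstract}

\section{Introduction}
{\renewcommand{\thefootnote}{}\footnotetext{{\bf 2020 Mathematics Subject Classification.} Primary 53C17; Secondary 58J50, 35H10, 35R30. {\bf Key words and phrases.} sub-Laplacian, spectral embedding, spectral distance, free map, stability.}}

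The eigenvalues of the Laplacian do not determine a compact Riemannian manifold, but the eigenvalues and eigenfunctions together do. B\'erard, Besson and Gallot \cite{bbg} turned this fact into a distance between manifolds. Their construction was carried over to RCD spaces by Honda \cite{honda}, and recently to equiregular sub-Riemannian manifolds with Popp's volume by Inahama \cite{ina}. It goes as follows.

Normalize the measure of $M$ to have mass one, and take an orthonormal basis (ONB) $\{\vp_i\}_{i=0}^\infty$ of eigenfunctions with eigenvalues $0=\lambda_0<\lambda_1\le\cdots$. For $t>0$, the map
\begin{equation}\label{eq.intro}
M\ni x\ \mapsto\ \{e^{-\lambda_it/2}\vp_i(x)\}_{i=1}^\infty\in\ell^2
\end{equation}
is an embedding. The spectral distance $\dist_t(M,\hat M)$ compares the images of two such embeddings in the Hausdorff distance, with the ONB's allowed to vary. The main theorem of \cite{ina} says that it vanishes only when $M$ and $\hat M$ are isometric. The proofs of non-degeneracy in \cite{bbg,honda,ina} use all the coordinates of \eqref{eq.intro}, because the measure is identified as the only probability measure that annihilates every $\vp_i$, $i\ge1$.

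In this paper we show that finitely many coordinates suffice and that non-degeneracy holds with a linear rate. We work with arbitrary compact sub-Riemannian manifolds and arbitrary smooth measures. There are two main results.

The first is a stability theorem (Theorem \ref{thm.stab}). For given $M$ and $t$, there is a finite $N$ with the following property. Suppose that the image of $\hat M$ under its first $N$ coordinates lies in the $\ve$-neighborhood of that of $M$, with $\ve$ small. Then there is a smooth map $\hat M\to M$ which matches the measures, the cometrics and the heat semigroups up to an error $C\ve$ when tested on smooth data. The first $N$ eigenvalues agree up to the same order. The constants are independent of $\hat M$, on which nothing is assumed. If $\hat M$ has the dimension of $M$ and its structure stays in a compact family, then the map is a diffeomorphism and the cometrics are $O(\ve^\theta)$-close in every $C^l$-norm, for every $\theta<1$ (Corollary \ref{cor.smooth}).

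The second is a rigidity theorem (Theorem \ref{thm.main}). If $\ve=0$ and $\dim\hat M\le\dim M$, then $M$ and $\hat M$ are isomorphic. Thus a single inclusion between two subsets of $\R^N$ forces an exact isometry, although no eigenvalue is given as part of the data. For $N=\infty$ the condition on the dimension can be dropped, and the main theorem of \cite{ina} is a special case. The number $N$ can be chosen uniformly over a compact family of structures, but we do not compute it explicitly.

To our knowledge, both results are new even for Riemannian manifolds. The closest earlier result is Honda's \cite{honda}. For compact RCD$(K,N)$ spaces, which may be singular, he proved rigidity from a one-sided inclusion of the full images in $\ell^2$. Under uniform bounds on curvature, dimension and diameter, he also related spectral convergence to measured Gromov-Hausdorff convergence and to the heat kernel distance of Kasue-Kumura \cite{kk}. Bates \cite{bates} and Portegies \cite{por} showed that finitely many eigenfunctions embed a Riemannian manifold, in the latter work almost isometrically. Approximate reconstruction from finitely many eigenvalues and eigenfunctions on an open subset, under a priori geometric bounds, is a different problem, for which see \cite{bkl}.

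Our proof borrows three ideas. Integrating the coordinates and their squares to find the measure and the eigenvalues comes from \cite{bbg}. Wang-Zhu \cite{wz} used the fact that truncated heat kernel embeddings are free maps in the sense of Nash. Bal-Uhlmann \cite{bu} recovered a second-order operator from finitely many solutions with enough independent second derivatives. We add a weak form of this recovery, which needs only $C^0$-closeness of the images, and an absorption argument which replaces the infinitely many missing coordinates.

The paper is arranged as follows. Section 2 fixes the setting. Section 3 contains lemmas on eigenfunctions and on maps that intertwine sub-Laplacians. In Section 4 we define the truncated spectral distance and prove the key estimate (Proposition \ref{prop.key}). The main theorems are stated and proved in Section 5. The appendix gives examples which show what cannot be improved.

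\section{Setting}

All manifolds are smooth, compact, connected, without boundary and of positive dimension. A \emph{sub-Riemannian structure} on $M$ consists of
\begin{enumerate}
\item[(i)] smooth vector fields $V_1,\dots,V_m$ which, together with their iterated brackets, span $T_xM$ at every $x\in M$,
\item[(ii)] a probability measure $\mu$ with a smooth positive density in every chart.
\end{enumerate}
We then call $M$ a sub-Riemannian manifold. Its cometric is $g^*=\sum_jV_j\otimes V_j$. The distribution $\cD_x=\mathrm{span}\{V_j(x)\}$, whose rank may vary, carries the metric $g_x(v,v)=\min\{|c|^2\mid v=\sum_jc_jV_j(x)\}$. The pair $(\cD_x,g_x)$ and the cometric $g_x^*$ determine each other (see \cite{abb} for background). An \emph{isomorphism} is a diffeomorphism that preserves the cometric and the measure. Objects on a second manifold $\hat M$ carry a hat.

The manifolds of \cite{ina} are included. Indeed, take local orthonormal frames, multiply them by cut-off functions $\chi_j$ with $\sum_j\chi_j^2=1$, and let $\mu$ be the normalized Popp volume. Since isometries preserve Popp's volume, isomorphisms and isometries are the same in this case.

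Set $\Gamma(u,v)=\sum_j(V_ju)(V_jv)$ and $\Delta=\sum_jV_j^*V_j$, where the adjoints are taken in $L^2(\mu)$. For smooth $u,v$ we have
\begin{equation}\label{eq.ibp}
\int v\,\Delta u\,d\mu=\int\Gamma(u,v)\,d\mu,\qquad
\Delta(uv)=u\Delta v+v\Delta u-2\Gamma(u,v).
\end{equation}
For a smooth map $X\colon M\to\R^n$ and a smooth function $W$ defined near its image,
\begin{equation}\label{eq.chain}
\Delta(W\circ X)=\sum_i\partial_iW(X)\,\Delta X_i-\sum_{i,j}\partial_i\partial_jW(X)\,\Gamma(X_i,X_j).
\end{equation}
The operator $\Delta$ is hypoelliptic and essentially self-adjoint, and its spectrum is discrete. By the Chow-Rashevskii theorem, its kernel consists of the constants. We list the eigenvalues with multiplicities as $0=\lambda_0<\lambda_1\le\cdots$. Let $\cB(M)$ be the set of real ONB's $\ba=\{\vp_i\}_{i=0}^\infty$ of $L^2(\mu)$ with $\Delta\vp_i=\lambda_i\vp_i$ and $\vp_0\equiv1$. Given $\ba$, put
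\[
\Pi_Nu=\sum_{i=0}^N\la u,\vp_i\ra\vp_i,\qquad Gu=\sum_{i=1}^\infty\lambda_i^{-1}\la u,\vp_i\ra\vp_i,
\]
so that $\Delta Gu=u-\int u\,d\mu$.

A \emph{compact family} on $M$ is a set $\cF$ of sub-Riemannian structures, with the same $m$, which is compact for the $C^\infty$-topology of the vector fields and the density. A single structure is an example. We fix an auxiliary Riemannian metric on $M$ to define $C^l$-norms, Sobolev norms and a distance $d_R$.

We use H\"ormander's subelliptic estimate \cite{hor} in its version with parameters \cite[Theorem B.1]{cht}. It gives $\delta>0$ such that, for every $s\ge0$,
\begin{equation}\label{eq.sub}
\|u\|_{H^{s+\delta}}\le C_s(\|\Delta u\|_{H^s}+\|u\|_{H^s}),\qquad u\in C^\infty(M),
\end{equation}
with $\delta$ and $C_s$ uniform over $\cF$. (The bracket condition is uniform because $\cF\times M$ is compact.)

From now on, the structure of $M$ belongs to a fixed compact family $\cF$. Unless otherwise stated, constants depend only on $\cF$, on the time $t$ and on the orders of differentiation involved. They never depend on $\hat M$ or on the choice of ONB's.

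\section{Preliminary lemmas}

Let $\cF^\sharp$ be the set of pairs consisting of a structure in $\cF$ and an ONB $\ba\in\cB(M)$ for it. Convergence in $\cF^\sharp$ means $C^\infty$-convergence of the structure and of each $\vp_i$.

\begin{lemma}\label{lem.spec}
{\rm (a)} There are $c,\gamma>0$ with $\lambda_i\ge c\,i^\gamma$, and each $\lambda_i$ is bounded on $\cF$. For every $l$ there is $q$ such that $\|\vp_i\|_{C^l}\le C\lambda_i^q$ for all $i\ge1$.

{\rm (b)} For every $l$ there is $k$ such that
\[
\sum_{i=1}^\infty\lambda_i\,|\la u,\vp_i\ra|\,\|\vp_i\|_{C^l}\le C\|u\|_{C^k},\qquad u\in C^\infty(M).
\]

{\rm (c)} $\cF^\sharp$ is compact, and each $\lambda_i$ is continuous on it.
\end{lemma}

\begin{proof}
We first prove (a) and (b) with $1+\lambda_i$ in place of $\lambda_i$. Iterating \eqref{eq.sub} and using the Sobolev embedding, we find for each $l$ an integer $q$ with
\[
\|u\|_{C^l}\le C\|(1+\Delta)^qu\|_{L^2}.
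\]
This bounds $\|\vp_i\|_{C^l}$. Taking $l=0$ and $u=\sum_{j\le i}\vp_j(x)\vp_j$, we get $\sum_{j\le i}\vp_j(x)^2\le C(1+\lambda_i)^{2q}$. Integration in $x$ yields $i+1\le C(1+\lambda_i)^{2q}$. The min-max principle, applied to a fixed $(i+1)$-dimensional space of smooth functions, bounds $\lambda_i$ from above. Assertion (b) follows from
\[
|\la u,\vp_i\ra|\le(1+\lambda_i)^{-p}\|(1+\Delta)^pu\|_{L^2}
\]
with $p$ large.

By the Ascoli-Arzel\`a theorem, every sequence in $\cF^\sharp$ has a subsequence along which the structure, each $\lambda_i$ and each $\vp_i$ converge. The limit functions are orthonormal eigenfunctions of the limit structure, with non-decreasing eigenvalues. They are complete, because the bound $\|u-\Pi_Nu\|_{C^0}\le C(1+\lambda_{N+1})^{-1}\|u\|_{C^k}$ passes to the limit. This proves (c). In particular $\inf_\cF\lambda_1>0$, so $1+\lambda_i$ may be replaced by $\lambda_i$ for $i\ge1$.
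\end{proof}

It follows that $\sum_i\lambda_i^pe^{-\lambda_is}$ is bounded on $\cF$ for all $p,s>0$, and that the eigenfunctions separate points. Moreover, for every $l$ there is $k$ such that, with $C$ independent of $N$,
\begin{equation}\label{eq.tail}
\|Gu\|_{C^l}\le C\|u\|_{C^k},\qquad
\|u-\Pi_Nu\|_{C^l}+\|G(u-\Pi_Nu)\|_{C^l}\le\frac{C}{\lambda_{N+1}}\|u\|_{C^k}.
\end{equation}

A smooth map $\Phi\colon M\to\R^n$ is called \emph{free} if, for every $x\in M$ and $u\in C^\infty(M)$, there is $\xi\in\R^n$ such that the first and second derivatives of $u-\xi\cdot\Phi$ vanish at $x$.

\begin{lemma}\label{lem.free}
There is $n\in\N$ such that $(\vp_1,\dots,\vp_n)$ is a free embedding for every element of $\cF^\sharp$.
\end{lemma}

\begin{proof}
Fix an embedding $\iota=(\iota_j)$ of $M$ into a Euclidean space, and let $\Psi$ be the map with components $\iota_j$ and $\iota_j\iota_l$. Near any point some of the $\iota_j$ form a chart, so $\Psi$ is a free embedding. Free embeddings form a $C^2$-open set. By \eqref{eq.tail}, there is $n$ such that $\Pi_n\Psi$ is a free embedding for every element of $\cF^\sharp$. Since $\Pi_n\Psi$ is the composition of $(\vp_1,\dots,\vp_n)$ with an affine map, the assertion follows.
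\end{proof}

For the next lemma, fix a coordinate ball $B\subset M$ and a non-zero $\chi\in C_c^\infty(B)$, and put
\[
\rho:=\sup_\cF\frac{\int\Gamma(\chi,\chi)\,d\mu}{\int\chi^2\,d\mu}<\infty.
\]
We write $f^*u=u\circ f$.

\begin{lemma}\label{lem.inter}
Let $\hat M$ be a sub-Riemannian manifold and $f\colon\hat M\to M$ a smooth map with $\hat\Delta f^*=f^*\Delta$ on $C^\infty(M)$. Then $f$ is a surjective submersion.

Suppose in addition that $\hat\lambda_i=\lambda_i$ and $\hat\vp_i=f^*\vp_i$ for all $i\le N$, for some ONB's. If $N=\infty$, or if $\dim\hat M\le\dim M$ and $\lambda_N>\rho$, then $f$ is an isomorphism.
\end{lemma}

\begin{proof}
By \eqref{eq.ibp} we have
\begin{equation}\label{eq.gam}
\hat\Gamma(f^*u,f^*v)=f^*\Gamma(u,v).
\end{equation}
Hence the vector fields $\hat\Gamma(f^*u,\cdot)$ and $\Gamma(u,\cdot)$ are $f$-related, and $f$ intertwines their flows. The set of critical values of $f$ is therefore invariant under the group generated by the flows of all the fields $\Gamma(u,\cdot)$.

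By Sussmann's theorem \cite{sus}, each orbit of this group is an immersed submanifold to which these fields are tangent. Their values at $x$ fill $\cD_x$. So the $V_j$ and their brackets are tangent to each orbit, every orbit is open, and the group acts transitively. By Sard's theorem, not every point is a critical value, and hence none is. Thus $f$ is a submersion. Its image is open and closed, so it is onto.

We turn to the second assertion. If $N=\infty$, then $f$ is injective because the $\hat\vp_i$ separate points, and so $\dim\hat M\le\dim M$. We may therefore assume that $N$ is finite, $\lambda_N>\rho$ and $\dim\hat M\le\dim M$. Then $f$ is a finite covering, and it preserves the cometric by \eqref{eq.gam}.

Write the pull-back of the density $\mu$ as $h\hat\mu$. If $v$ is smooth and supported in one sheet over an evenly covered open set, then $\int h\,\hat\Delta v\,d\hat\mu=0$, because this is the $\mu$-integral of a function of the form $\Delta u$. By a partition of unity, $\hat\Delta h=0$. Thus $h$ is constant.

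Suppose that there are two distinct sheets over $B$. Let $v$ be $f^*\chi$ on the first, $-f^*\chi$ on the second, and zero elsewhere. Then $v$ is orthogonal to every function of the form $f^*u$, in particular to $\hat\vp_0,\dots,\hat\vp_N$. Its Rayleigh quotient equals that of $\chi$. Hence $\hat\lambda_{N+1}\le\rho<\lambda_N=\hat\lambda_N$, which is absurd. So $f$ is a diffeomorphism, and $h=1$ because both measures have mass one.
\end{proof}

\section{Truncated spectral embedding and spectral distance}

Fix $t>0$. For $N\in\N\cup\{\infty\}$, we write $|\cdot|$ for the norm of $\R^N$, where $\R^\infty$ stands for $\ell^2$.

\begin{definition}
For $\ba\in\cB(M)$, set $I_t^{\ba,N}(x)=\{e^{-\lambda_it/2}\vp_i(x)\}_{i=1}^N$. For $\ba\in\cB(M)$ and $\bb\in\cB(\hat M)$, set
\[
\ve_N(\ba,\bb)=\sup_{y\in\hat M}\inf_{x\in M}|I_t^{\bb,N}(y)-I_t^{\ba,N}(x)|.
\]
Let $H_N(\ba,\bb)$ be the Hausdorff distance between $I_t^{\ba,N}(M)$ and $I_t^{\bb,N}(\hat M)$, and define
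\[
\dist_t^N(M,\hat M)=\max\Big\{\sup_\ba\inf_\bb H_N(\ba,\bb),\ \sup_\bb\inf_\ba H_N(\ba,\bb)\Big\}.
\]
\end{definition}

Each $\dist_t^N$ is a pseudometric which vanishes on isomorphic pairs. The factor $\sqrt{\mu(M)}$ in \cite{bbg,ina} amounts to normalizing the measure, so $\dist_t^\infty$ is their $\dist_t$. The quantities $\ve_N$, $H_N$ and $\dist_t^N$ are non-decreasing in $N$. By Lemma \ref{lem.spec}, applied to both manifolds, $\ve_N$ and $H_N$ are continuous functions on the compact set $\cB(M)\times\cB(\hat M)$. Hence there are $\ba,\bb$ with
\begin{equation}\label{eq.attain}
\ve_N(\ba,\bb)\le H_N(\ba,\bb)\le\dist_t^N(M,\hat M).
\end{equation}

Fix $n$ as in Lemma \ref{lem.free}, and put $\Phi=I_t^{\ba,n}$ and $\Lambda=\mathrm{diag}(\lambda_1,\dots,\lambda_n)$. Then $\Delta\Phi=\Lambda\Phi$. By Lemma \ref{lem.spec} (c), the maps $\Phi$ form a $C^\infty$-compact set of free embeddings. This has two consequences.

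First, $d_R(x,x')\le C|\Phi(x)-\Phi(x')|$, and there is $r_0>0$ such that the nearest point projection onto $\Phi(M)$ is smooth on the $2r_0$-neighborhood of $\Phi(M)$. Let $\pi$ be this projection followed by $\Phi^{-1}$. On the closed $r_0$-neighborhood, the derivatives of $\pi$ are uniformly bounded. They depend continuously on $\Phi$ by the implicit function theorem.

Second, let $Au(x)$ be the vector $\xi\in\R^n$ of least norm such that the first and second derivatives of $u-\xi\cdot\Phi$ vanish at $x$. A surjective morphism of vector bundles has a smooth least-norm right inverse. So $A$ is a linear second-order differential operator, and $\|Au\|_{C^l}\le C\|u\|_{C^{l+2}}$. For every second-order differential operator $L$ on $M$ with $L1=0$, we have
\begin{equation}\label{eq.jet}
Lu=Au\cdot L\Phi.
\end{equation}

Now let $\hat M$ be any sub-Riemannian manifold, and assume that $\ve_n(\ba,\bb)\le\ve\le r_0$. We set
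\begin{gather*}
X=I_t^{\bb,n},\qquad f=\pi\circ X,\qquad r=X-f^*\Phi,\\
\hat\Lambda=\mathrm{diag}(\hat\lambda_1,\dots,\hat\lambda_n),\qquad \eta=\max_{i\le n}|\hat\lambda_i-\lambda_i|.
\end{gather*}
Then $f\colon\hat M\to M$ is smooth, $|r|\le\ve$, $|X|\le C$ and $\hat\Delta X=\hat\Lambda X$. We also use the corrected pull-back
\[
Ju=f^*u+f^*(Au)\cdot r.
\]
No pointwise bound on the derivatives of $r$ is available. The next proposition shows that none is needed.

\begin{proposition}\label{prop.key}
For all $u,w\in C^\infty(M)$,
\begin{align}
\Big|\int f^*w\,(\hat\Delta f^*u-f^*\Delta u)\,d\hat\mu\Big|&\le C(\eta+\ve)\|w\|_{C^2}\|u\|_{C^4},\label{eq.key1}\\
\|(1+\hat\Delta)^{-1/2}(\hat\Delta Ju-J\Delta u)\|_{L^2(\hat\mu)}&\le C(\eta+\ve)\|u\|_{C^4}.\label{eq.key2}
\end{align}
\end{proposition}

\begin{proof}
Put $\en=\sum_{i\le n}\hat\Gamma(X_i,X_i)$. Whatever the $\hat\lambda_i$ are, we have
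\begin{equation}\label{eq.energy}
\int\en\,d\hat\mu=\sum_{i\le n}\hat\lambda_ie^{-\hat\lambda_it}\le\frac nt,\qquad
\int|\hat\Lambda X|^2d\hat\mu=\sum_{i\le n}\hat\lambda_i^2e^{-\hat\lambda_it}\le\frac n{t^2}.
\end{equation}
The matrix $(\hat\Gamma(X_i,X_j))_{i,j}$ is non-negative with trace $\en$. Since $f^*w=(w\circ\pi)\circ X$, the chain rule \eqref{eq.chain} on $\hat M$ gives
\begin{equation}\label{eq.point}
|\hat\Delta f^*w|\le C\|w\|_{C^2}(|\hat\Lambda X|+\en),\qquad
\hat\Gamma(f^*w,f^*w)\le C\|w\|_{C^1}^2\,\en.
\end{equation}
In particular, $\|\hat\Delta f^*w\|_{L^1}\le C\|w\|_{C^2}$.

Write $\alpha=f^*(Au)$. For fixed $y\in\hat M$, the first and second derivatives of $f^*u-\alpha(y)\cdot f^*\Phi$ vanish at $y$. Therefore
\begin{equation}\label{eq.exact}
\hat\Delta f^*u=\alpha\cdot\hat\Delta f^*\Phi=\alpha\cdot(\hat\Lambda X-\hat\Delta r).
\end{equation}
By \eqref{eq.jet}, $f^*\Delta u=\alpha\cdot\Lambda(X-r)$. Subtracting, we obtain
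\begin{equation}\label{eq.ident}
\hat\Delta f^*u-f^*\Delta u=R-\alpha\cdot\hat\Delta r,\qquad R:=\alpha\cdot\big((\hat\Lambda-\Lambda)X+\Lambda r\big),
\end{equation}
where $|R|\le C(\eta+\ve)\|u\|_{C^2}$. By the symmetry of $\hat\Delta$,
\[
\Big|\int f^*w\;\alpha\cdot\hat\Delta r\,d\hat\mu\Big|=\Big|\int r\cdot\hat\Delta f^*(wAu)\,d\hat\mu\Big|\le C\ve\|w\|_{C^2}\|u\|_{C^4}.
\]
This proves \eqref{eq.key1}.

Next, \eqref{eq.ident} and the product rule give
\[
\hat\Delta Ju-J\Delta u=R-f^*(A\Delta u)\cdot r+r\cdot\hat\Delta\alpha-2\sum_i\hat\Gamma(\alpha_i,r_i).
\]
For $v\in C^\infty(\hat M)$, formula \eqref{eq.ibp} applied to $vr_i$ and $\alpha_i$ shows that
\[
\int v\,\hat\Gamma(\alpha_i,r_i)\,d\hat\mu=\int r_i\{v\hat\Delta\alpha_i-\hat\Gamma(\alpha_i,v)\}\,d\hat\mu.
\]
Using \eqref{eq.point}, we see that $|\int v(\hat\Delta Ju-J\Delta u)\,d\hat\mu|$ is at most
\begin{equation}\label{eq.dual}
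C(\eta+\ve)\|u\|_{C^4}\int\Big\{|v|(1+|\hat\Lambda X|+\en)+\big(\en\,\hat\Gamma(v,v)\big)^{1/2}\Big\}d\hat\mu.
\end{equation}
To handle the term $|v|\en$, we use the identity $\en=X\cdot\hat\Lambda X-\frac12\hat\Delta|X|^2$. Multiply it by $(v^2+\kappa^2)^{1/2}$, integrate by parts and let $\kappa\to0$. Since $|X|\le C$, this yields
\[
\int|v|\,\en\,d\hat\mu\le C\int\Big\{|v|\,|\hat\Lambda X|+\big(\en\,\hat\Gamma(v,v)\big)^{1/2}\Big\}d\hat\mu.
\]
By \eqref{eq.energy} and the Schwarz inequality, the integral in \eqref{eq.dual} is now at most $C\|(1+\hat\Delta)^{1/2}v\|_{L^2}$. Duality gives \eqref{eq.key2}.
\end{proof}

\section{Stability and non-degeneracy of spectral distance}

We can now state the first main theorem. For a covariant $2$-tensor field $S$ on $M$, write $\la S,g^*\ra=\sum_jS(V_j,V_j)$. By \eqref{eq.attain}, the theorem applies with $\ve\le\dist_t^N(M,\hat M)$ whenever this distance is small.

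\begin{theorem}\label{thm.stab}
Let $\cF$ be a compact family on $M$ and let $t>0$. There are $N_0,k\in\N$ and $\ve_0,C>0$, depending only on $\cF$ and $t$, with the following property. Give $M$ any structure from $\cF$, let $\hat M$ be any sub-Riemannian manifold, and let $N_0\le N\le\infty$. Suppose that $\ba\in\cB(M)$ and $\bb\in\cB(\hat M)$ satisfy $\ve:=\ve_N(\ba,\bb)\le\ve_0$. Then the smooth map $f\colon\hat M\to M$ of Section 4 satisfies, for all smooth $u$ and $S$,
\begin{align}
\sup_{y\in\hat M}|I_t^{\bb,N}(y)-I_t^{\ba,N}(f(y))|&\le C\ve,\label{eq.s1}\\
\Big|\int f^*u\,d\hat\mu-\int u\,d\mu\Big|&\le C\ve\|u\|_{C^k},\label{eq.s2}\\
\Big|\int\la f^*S,\hat g^*\ra\,d\hat\mu-\int\la S,g^*\ra\,d\mu\Big|&\le C\ve\|S\|_{C^k},\label{eq.s3}\\
\Big(\sum_{i=1}^N\big|e^{-\hat\lambda_it/2}-e^{-\lambda_it/2}\big|^2\Big)^{1/2}&\le C\ve,\label{eq.s4}\\
\sup_{s\ge0}\|e^{-s\hat\Delta}f^*u-f^*e^{-s\Delta}u\|_{L^2(\hat\mu)}&\le C\ve\|u\|_{C^k}.\label{eq.s5}
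\end{align}
\end{theorem}

\begin{proof}
We take $N_0\ge n$ and $\ve_0\le r_0$, to be fixed below, so that Section 4 applies. Put $\nu=f_*\hat\mu$. The integer $k$ may increase finitely many times during the proof.

\emph{Step 1: the coordinates.} Given $y$, choose $x$ with $|I_t^{\bb,N}(y)-I_t^{\ba,N}(x)|\le\ve$. Then $|\Phi(x)-\Phi(f(y))|\le2\ve$, and so $d_R(x,f(y))\le C\ve$. Since $\sum_ie^{-\lambda_it}\|\vp_i\|_{C^1}^2\le C$, the map $I_t^{\ba,N}$ is Lipschitz for $d_R$, uniformly in $N$. This proves \eqref{eq.s1}, with a constant independent of $N$ and $N_0$.

For $1\le i\le N$, put
\[
r_i=e^{-\hat\lambda_it/2}\hat\vp_i-e^{-\lambda_it/2}f^*\vp_i,
\]
so that $\sum_ir_i^2\le C\ve^2$. The function $\hat\vp_i$ has mean zero and $L^2$-norm one. Using also $|\sqrt s-1|\le|s-1|$, we get
\begin{align}
\Big|\int\vp_i\,d\nu\Big|&\le Ce^{\lambda_it/2}\ve,\label{eq.mean}\\
\big|e^{-\hat\lambda_it/2}-e^{-\lambda_it/2}\big|&\le\|r_i\|_{L^2}+e^{-\lambda_it/2}\Big|\int\vp_i^2\,d\nu-1\Big|.\label{eq.norm}
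\end{align}

\emph{Step 2: $\eta$ controls the measure.} Apply \eqref{eq.key1} with $w=1$ and with $Gu$ in place of $u$. Since $\int\hat\Delta f^*Gu\,d\hat\mu=0$, we obtain
\begin{equation}\label{eq.meas}
\Big|\int u\,d\nu-\int u\,d\mu\Big|\le C(\eta+\ve)\|Gu\|_{C^4}.
\end{equation}

\emph{Step 3: the measure controls $\eta$, with a small coefficient.} For $1\le i\le n$, decompose
\[
\vp_i^2-1=\sum_{j=1}^{N_0}\la\vp_i^2,\vp_j\ra\vp_j+h_i,\qquad h_i:=\vp_i^2-\Pi_{N_0}\vp_i^2.
\]
By \eqref{eq.mean}, the $\nu$-integral of the sum is at most $K\ve$ in absolute value, where $K$ depends on $\cF$, $t$ and $N_0$. By \eqref{eq.tail},
\[
\|h_i\|_{C^0}+\|Gh_i\|_{C^4}\le C/\lambda_{N_0+1}.
\]
We can bound $\int h_i\,d\nu$ either by $\|h_i\|_{C^0}$ or, since $\int h_i\,d\mu=0$, by \eqref{eq.meas}. Combining both bounds with \eqref{eq.norm}, we find
\begin{equation}\label{eq.absorb}
\big|e^{(\lambda_i-\hat\lambda_i)t/2}-1\big|\le K'\ve+\frac{C_1}{\lambda_{N_0+1}}\min\{1,\eta+\ve\},\qquad1\le i\le n.
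\end{equation}
Here $K'$ depends on $N_0$, but $C_1$ does not.

Now fix $N_0$ so large that $C_1/\lambda_{N_0+1}\le\min\{1/4,t/8\}$ on $\cF$. For later use we also require $\lambda_{N_0}>\rho$ on $\cF$. Then fix $\ve_0\le r_0$ with $K'\ve_0\le1/4$. The right side of \eqref{eq.absorb} is at most $1/2$, and $|\log(1+z)|\le2|z|$ for $|z|\le1/2$. Hence
\[
\eta\le\frac{4K'}t\,\ve+\frac12(\eta+\ve).
\]
We conclude that $\eta\le C\ve$.

\emph{Step 4: the measure, the eigenvalues and the cometric.} Estimate \eqref{eq.s2} follows from \eqref{eq.meas} and \eqref{eq.tail}. Together with Lemma \ref{lem.spec} (a), it gives $q$ such that $|\int\vp_i^2\,d\nu-1|\le C\ve\lambda_i^q$ for all $i\ge1$. Inserting this into \eqref{eq.norm} and summing the squares, we get \eqref{eq.s4}.

By \eqref{eq.key1} and \eqref{eq.s2},
\[
\Big|\int f^*w\,\hat\Delta f^*u\,d\hat\mu-\int w\,\Delta u\,d\mu\Big|\le C\ve\|w\|_{C^k}\|u\|_{C^k}.
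\]
On both manifolds we have $2w\Gamma(u,v)=wu\Delta v+wv\Delta u-w\Delta(uv)$. So \eqref{eq.s3} holds for $S=w\,d\iota_j\otimes d\iota_l$, with $\|w\|_{C^k}$ on the right side, where $\iota$ is the embedding from the proof of Lemma \ref{lem.free}. Every $S$ can be written as $\sum_{j,l}S_{jl}\,d\iota_j\otimes d\iota_l$ with $\|S_{jl}\|_{C^k}\le C\|S\|_{C^k}$. This proves \eqref{eq.s3}.

\emph{Step 5: the semigroup.} For $s,\xi\ge0$ and $\lambda>0$,
\begin{equation}\label{eq.exp}
|e^{-s\xi}-e^{-s\lambda}|=|\xi-\lambda|\int_0^se^{-\xi\sigma-\lambda(s-\sigma)}d\sigma\le\frac{|\xi-\lambda|}{\max\{\xi,\lambda\}}.
\end{equation}
If $\lambda\ge\lambda_1$, this is at most $C|\xi-\lambda|(1+\xi)^{-1/2}$. The spectral theorem for $\hat\Delta$ and \eqref{eq.key2} therefore give, for every $j\ge1$,
\[
\|(e^{-s\hat\Delta}-e^{-s\lambda_j})J\vp_j\|_{L^2}\le C\|(1+\hat\Delta)^{-1/2}(\hat\Delta-\lambda_j)J\vp_j\|_{L^2}\le C\ve\|\vp_j\|_{C^4}.
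\]
Since $|J\vp_j-f^*\vp_j|\le C\ve\|\vp_j\|_{C^2}$, the same final bound holds for $f^*\vp_j$ in place of $J\vp_j$. Expanding $u$ in eigenfunctions and using Lemma \ref{lem.spec} (b), we obtain \eqref{eq.s5}.
\end{proof}

With all the coordinates, we can also compare the heat kernels $p$ and $\hat p$ pointwise, as in \cite{kk}.

\begin{corollary}
If $N=\infty$ in Theorem \ref{thm.stab}, then
\[
|\hat p(s,y,y')-p(s,f(y),f(y'))|\le C\ve,\qquad s\ge t,\quad y,y'\in\hat M.
\]
\end{corollary}

\begin{proof}
Put $\tau=s-t$, and denote the coordinates of the two embeddings by $I_i$ and $\hat I_i$. Then
\[
\hat p(s,y,y')=1+\sum_{i\ge1}e^{-\hat\lambda_i\tau}\hat I_i(y)\hat I_i(y'),
\]
and similarly for $p$. By \eqref{eq.s1}, replacing every $\hat I_i$ by $f^*I_i$ changes the sum by at most $C\ve$. By \eqref{eq.exp} and \eqref{eq.s4},
\[
|e^{-\hat\lambda_i\tau}-e^{-\lambda_i\tau}|\le C\min\{1,|\hat\lambda_i-\lambda_i|\}\le C\big|e^{(\lambda_i-\hat\lambda_i)t/2}-1\big|\le C\ve e^{\lambda_it/2}.
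\]
The remaining error is thus at most $C\ve\sum_ie^{-\lambda_it/2}\|\vp_i\|_{C^0}^2\le C\ve$.
\end{proof}

Our second main theorem describes the case $\ve=0$.

\begin{theorem}\label{thm.main}
Let $\cF$, $t$ and $N_0$ be as in Theorem \ref{thm.stab}, and let $N_0\le N\le\infty$. Give $M$ a structure from $\cF$, and let $\hat M$ be any sub-Riemannian manifold. Suppose that
\[
I_t^{\bb,N}(\hat M)\subset I_t^{\ba,N}(M)
\]
for some $\ba\in\cB(M)$ and $\bb\in\cB(\hat M)$. Then there is a surjective submersion $f\colon\hat M\to M$ with $f_*\hat\mu=\mu$ and $\hat\Delta f^*=f^*\Delta$. If $\dim\hat M\le\dim M$ or $N=\infty$, then $f$ is an isomorphism.

In particular, $\dist_t^{N_0}$ is a distance on the isomorphism classes of structures in $\cF$, and $\dist_t$ is a distance on the isomorphism classes of all compact sub-Riemannian manifolds.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm.stab} with $\ve=0$. By \eqref{eq.s2}, $f_*\hat\mu=\mu$. By \eqref{eq.s4} and \eqref{eq.s1}, $\hat\lambda_i=\lambda_i$ and $\hat\vp_i=f^*\vp_i$ for $i\le N$. Thus $r=0$ and $\hat\Lambda=\Lambda$, and \eqref{eq.ident} becomes $\hat\Delta f^*=f^*\Delta$. Since $\lambda_{N_0}>\rho$, Lemma \ref{lem.inter} gives the assertions on $f$. The last sentence follows from \eqref{eq.attain}.
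\end{proof}

For a single manifold, the number of coordinates needed for non-degeneracy can be chosen independently of $t$.

\begin{proposition}
For every sub-Riemannian manifold $M$ there is $N_*\in\N$ with the following property. If $\dim\hat M\le\dim M$ and $\dist_t^{N_*}(M,\hat M)=0$ for some $t>0$, then $\hat M$ is isomorphic to $M$.
\end{proposition}

\begin{proof}
Let $\cF$ consist of the given structure, and note that $n$ and $\rho$ do not depend on $t$. Let $E_1,E_2,\dots$ be the eigenspaces of the distinct positive eigenvalues, in increasing order. Let $\cL_j$ be the space of differential operators $L$ of order at most two, with smooth coefficients, such that $L1=0$ and $LE_i\subset E_i$ for $i\le j$. By \eqref{eq.jet}, $\cL_j$ is finite-dimensional for large $j$. These spaces decrease, so there is $j_0$ with $\cL_j=\cL_{j_0}$ for all $j\ge j_0$. Choose $N_*\ge\max\{n,\dim(E_1\oplus\dots\oplus E_{j_0})\}$ with $\lambda_{N_*}>\rho$.

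By \eqref{eq.attain}, the two images in $\R^{N_*}$ coincide for some $\ba,\bb$. Then $f=\Phi^{-1}\circ X$ is onto, and $I_t^{\bb,N_*}=I_t^{\ba,N_*}\circ f$. Put $Lu=Au\cdot\hat\Lambda\Phi$. By \eqref{eq.exact}, $\hat\Delta f^*=f^*L$. For $i\le N_*$, the function $f^*\vp_i$ is a multiple of $\hat\vp_i$, and so $L\vp_i=\hat\lambda_i\vp_i$. Hence $L\in\cL_{j_0}$, and $L$ preserves every $E_j$.

If $Lu=0$, then $f^*u$ is constant, and so is $u$. Therefore $LE_j=E_j$ for all $j\ge1$. Since $\int Lu\,d(f_*\hat\mu)=0$ for all $u$, the measure $f_*\hat\mu$ annihilates every $\vp_i$, $i\ge1$. By \eqref{eq.tail} it equals $\mu$. Comparing the $L^2$-norms of the coordinates, we get $\hat\lambda_i=\lambda_i$ and $\hat\vp_i=f^*\vp_i$ for $i\le N_*$. Then $L=\Delta$ by \eqref{eq.jet}, and Lemma \ref{lem.inter} applies.
\end{proof}

Finally, a priori bounds on $\hat M$ turn the weak estimates into strong ones.

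\begin{corollary}\label{cor.smooth}
Let $\cF$ and $\hat\cF$ be compact families on $M$ and $\hat M$, where $\dim\hat M\le\dim M$. There is $\ve_1\in(0,\ve_0]$ such that, for structures in these families with $\ve:=\ve_{N_0}(\ba,\bb)\le\ve_1$, the map $f$ is a diffeomorphism. Moreover, for every $l\in\N$ and $\theta\in(0,1)$,
\[
\|f_*\hat g^*-g^*\|_{C^l}+\Big\|\frac{d(f_*\hat\mu)}{d\mu}-1\Big\|_{C^l}\le C\ve^\theta.
\]
Here $\ve_1$ depends on $\cF,\hat\cF,t$, and $C$ depends on $\cF,\hat\cF,t,l,\theta$.
\end{corollary}

\begin{proof}
For $0\le\kappa\le\ve_0$, let $Z_\kappa$ be the compact subset of $\cF^\sharp\times\hat\cF^\sharp$ on which $\ve_{N_0}\le\kappa$. The map $f=\pi\circ X$ depends continuously on the point of $Z_{\ve_0}$, in the $C^\infty$-topology. On $Z_0$ it is a diffeomorphism by Theorem \ref{thm.main}. Diffeomorphisms form an open set and $\bigcap_{\kappa>0}Z_\kappa=Z_0$. So $f$ is a diffeomorphism on all of $Z_{\ve_1}$ for some $\ve_1>0$.

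Put $h=d(f_*\hat\mu)/d\mu$ and $T=h\,f_*\hat g^*-g^*$. By the compactness of $Z_{\ve_1}$, the quantities $h$, $1/h$ and $T$ are bounded in every $C^j$-norm. By \eqref{eq.s2} and \eqref{eq.s3}, $h-1$ and $T$ are $O(\ve)$ in $H^{-s}$ for a fixed $s>k+\dim M/2$. Interpolating between $H^{-s}$ and $H^j$ with $j$ large, we see that they are $O(\ve^\theta)$ in $C^l$. Since $f_*\hat g^*-g^*=(T-(h-1)g^*)/h$, the proof is complete.
\end{proof}

\appendix
\section{Appendix}

We give three examples concerning the sharpness of the results. Write $\mathbb T=\R/2\pi\mathbb Z$.

\begin{example}
For finite $N$, the condition on the dimension in Theorem \ref{thm.main} is necessary. Let $M_\kappa=M\times\mathbb T$ carry the product probability measure and the fields $V_1,\dots,V_m,\kappa\partial_z$, where $z$ is the coordinate of $\mathbb T$. If $\kappa^2>\lambda_N$, then $M$ and $M_\kappa$ have the same eigenspaces up to the eigenvalue $\lambda_N$. Hence $\dist_t^N(M,M_\kappa)=0$.

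Taking $M=\mathbb T$ and two large values of $\kappa$, we get non-isometric flat $2$-tori at $\dist_t^N$-distance zero. So $N_0$ cannot be bounded in terms of the dimension and $t$ alone.
\end{example}

\begin{example}
The linear rate in Theorem \ref{thm.stab} is optimal. Let $\hat M$ be $M$ with every $V_j$ multiplied by $(1+\kappa)^{1/2}$, where $0<\kappa\le1$. The eigenfunctions are unchanged and $\hat\lambda_i=(1+\kappa)\lambda_i$. By Lemma \ref{lem.spec}, $\dist_t(M,\hat M)\le C\kappa$. On the other hand, the left side of \eqref{eq.s4} is at least $c\kappa$ for some $c>0$.
\end{example}

\begin{example}
Without a priori bounds on $\hat M$, neither the conclusion of Corollary \ref{cor.smooth} nor Gromov-Hausdorff closeness holds. This is the usual phenomenon of homogenization. Let $M=\mathbb T$ with the field $\partial_z$ and $\mu=dz/2\pi$. Put $w_j(z)=1+\frac12\cos jz$, and let $\hat M_j=\mathbb T$ with the field $w_j^{-1/2}\partial_z$ and the measure $w_j\mu$.

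The energy form of $\hat M_j$ is $\int(u')^2d\mu$ for every $j$. Thus $\frac23\lambda_i\le\hat\lambda_i\le2\lambda_i$ and $\|\hat\vp_i\|_{H^1}^2\le C(1+\lambda_i)$. Since $w_j\to1$ weakly, along a subsequence the $\hat\vp_i$ converge uniformly to $\mu$-orthonormal eigenfunctions of $-\partial_z^2$ with eigenvalues $\lim\hat\lambda_i$. Hence $\lim\hat\lambda_i\ge\lambda_i$, and the min-max principle with trigonometric polynomials gives the reverse inequality. So the limit is an element $\ba\in\cB(M)$. The bounds above control the tails in $\ell^2$, and $H_\infty(\ba,\bb_j)\to0$ along the subsequence, where $\bb_j$ is the chosen ONB of $\hat M_j$.

However, every $\hat M_j$ is a circle of length $\int_0^{2\pi}(1+\frac12\cos z)^{1/2}dz<2\pi$, while $M$ has length $2\pi$.
\end{example}

\end{document}
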